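\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Rdd}{\mathbb{R}^{2d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\kf}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\MO}{\mathrm{MO}}

\title[A Tauberian theorem for Hankel operators]{A Tauberian theorem for Hankel operators and the Berger--Coburn phenomenon on all Gabor spaces}
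\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the Bargmann--Fock space, a Hankel operator $H_f$ with bounded symbol is compact, or in a Schatten class $\SC^p$ with $1<p<\infty$, exactly when $H_{\bar f}$ is. This Berger--Coburn phenomenon is usually traced to Liouville's theorem. We prove that it holds on every reproducing kernel subspace of $L^2(\Rdd)$ that is invariant under twisted translations, in particular on the Gabor space of every window in $L^2(\Rd)$. The result comes from a Tauberian theorem that needs no Wiener condition and no smoothness or decay of the window. We also determine when the phenomenon extends to all unitarily invariant norms, and find that analyticity is the only obstruction. For a single window it extends if and only if the window has no Gaussian factor. The phenomenon holds in the trace class on every higher Landau level, although it fails there on the lowest one.
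\end{abstract}
\maketitle

\section{Introduction}

Werner's quantum harmonic analysis \cite{Werner} makes it possible to ask which parts of operator theory on the Bargmann--Fock space depend on analyticity, and which depend only on the symmetries of phase space. Luef and Skrettingland \cite{LS} took up this question for Toeplitz operators on the Gabor spaces $V_\varphi(L^2)$, the ranges of the short-time Fourier transform. Their Tauberian theorem shows that if a bounded symbol gives a compact Toeplitz operator for one window $\varphi$ such that $V_\varphi\varphi$ has no zeros, then it does so for all windows. This Wiener condition cannot be dropped, and it is restrictive. It excludes all compactly supported windows and all Hermite functions except the Gaussian.

We show that Hankel operators obey a Tauberian theorem with no condition on the window. Our model is the following theorem, where $H_f$ denotes multiplication by $f$ followed by projection onto the orthogonal complement of the Bargmann--Fock space.

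\begin{thm*}[Berger--Coburn \cite{BC}, Hu--Virtanen \cite{HV1}]
Let $f\in L^\infty(\C^d)$ and $1<p<\infty$. If $H_f$ is compact, then so is $H_{\bar f}$. If $H_f\in\SC^p$, then $H_{\bar f}\in\SC^p$.
\end{thm*}

The case $p=2$ is due to Bauer \cite{Bauer}, see also \cite{XZ}. Xia \cite{Xia} showed that the statement is false for $p=1$. It is also false on the Hardy and Bergman spaces, and Hagger and Virtanen \cite{HaVi} explained this difference by Liouville's theorem. The proof in \cite{HV1} measures the local distance from $f$ to the analytic functions. We refer to \cite{HV2} for a survey and to \cite{LWX} for recent work on weighted spaces of entire functions.

To state our results, call any non-zero finite-dimensional subspace $\E\subset L^2(\Rd)$ a \emph{window space}. If $e_1,\dots,e_r$ is an orthonormal basis of $\E$, its \emph{Gabor space} is
\[
\G_\E=V_{e_1}(L^2)\oplus\dots\oplus V_{e_r}(L^2)\subset L^2(\Rdd).
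\]
These are precisely the non-zero closed subspaces of $L^2(\Rdd)$ that have a reproducing kernel and are invariant under twisted translations (Remark \ref{rem:all}). They include the Bargmann--Fock space, the polyanalytic Bargmann--Fock spaces and the Landau levels. With $\PP$ the orthogonal projection onto $\G_\E$, the Hankel operator with symbol $f\in L^\infty(\Rdd)$ is
\[
H_f^\E=(I-\PP)M_f\PP .
\]

\begin{thm}[Tauberian theorem for Hankel operators]\label{thm:main}
Let $\E$ be any window space and let $f\in L^\infty(\Rdd)$.
\begin{enumerate}
\item If $H_f^\E$ is compact, then $H_f^{\E'}$ and $H_{\bar f}^{\E'}$ are compact for every window space $\E'$.
\item Let $1<p<\infty$, and let $\E'$ be a window space contained in $\E$ or in the Schwartz space $\Sch(\Rd)$. If $H_f^\E\in\SC^p$, then
\[
\|H_f^{\E'}\|_{\SC^p}+\|H_{\bar f}^{\E'}\|_{\SC^p}\le C\|H_f^\E\|_{\SC^p},
\]
where $C$ depends only on $p$, $\E$ and $\E'$.
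\end{enumerate}
\end{thm}

The choice $\E'=\E$ gives the Berger--Coburn phenomenon on every Gabor space, so the phenomenon does not require analyticity. Our second theorem shows that analyticity is instead what limits it. For $c=(a,b)\in\C^d\times\C^d$, let $Z_c$ act on tempered distributions by
\[
Z_c\psi=(b\cdot t)\,\psi-\frac1{2\pi i}\,a\cdot\nabla\psi .
\]
We call $c\neq0$ an \emph{analytic direction} of $\E$ if $Z_c\E\subset\E$. By Lemma \ref{lem:direction}, a single window has an analytic direction if and only if some metaplectic operator maps it to a function $e^{-\pi t_1^2+\lambda t_1}\psi(t_2,\dots,t_d)$. We then say that it has a Gaussian factor.

\begin{thm}[The endpoints]\label{thm:end}
For a window space $\E$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\E$ has no analytic direction.
\item There is $C$ such that, for all $f\in L^\infty(\Rdd)$ and all $n\geq1$, the singular values satisfy
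\[
\sum_{k=1}^n s_k(H^\E_{\bar f})\le C\sum_{k=1}^n s_k(H^\E_f).
\]
\item There is $C$ such that $\|H^\E_{\bar f}\|\le C\|H^\E_f\|$ for all $f\in L^\infty(\Rdd)$.
\end{enumerate}
These conditions imply
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item If $f\in L^\infty(\Rdd)$ and $H_f^\E\in\SC^1$, then $H_{\bar f}^\E\in\SC^1$.
\end{enumerate}
If $\E\subset\Sch(\Rd)$, then all four conditions are equivalent.
\end{thm}

By Ky Fan's dominance principle, (ii) gives the phenomenon for all unitarily invariant norms with one constant. For $d=1$ and a single window, the generalized Gaussians are thus the only exceptions.

For Schwartz windows we also obtain a description of the symbols. Let $\MO(f)(z)$ be the standard deviation of $f$ on the unit ball centred at $z$.

\begin{cor}\label{cor:MO}
Let $\E\subset\Sch(\Rd)$ be a window space and $1\le p<\infty$. If $p=1$, assume that $\E$ has no analytic direction. For $f\in L^\infty(\Rdd)$ we have $H_f^\E\in\SC^p$ if and only if $\MO(f)\in L^p(\Rdd)$.
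\end{cor}

The closest earlier result beyond spaces of analytic functions that we know of is due to Hagger \cite{Hagger}. He treated compactness on the polyanalytic Fock spaces over $\C$ by limit operators, and found that it does not depend on the polyanalytic order. Quantum harmonic analysis on those spaces was developed in \cite{FH}. Marceca and Romero \cite{MR} estimated Schatten norms of Hankel operators on Gabor spaces when the symbol is a characteristic function. Such symbols are real, so the present question does not arise for them.

For general windows there is no $\bar\partial$-equation, and the Schatten norms of $H_f$ depend essentially on the window (Example \ref{ex:rough}). We therefore work on the Fourier side. The Hankel operator controls $f\star(\eta\otimes\xi)$ whenever $\xi\in\E$ and $\eta\perp\E$, and the Fourier--Wigner transforms of these rank-one operators have only one common zero, the origin. This replaces the Wiener condition. The proof has three steps.
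\begin{enumerate}
\item At high frequencies, $H_f$ controls the whole multiplication operator. An absorption argument based on $|f|=|\bar f|$ proves this for arbitrary windows.
\item At low frequencies, $H_f$ and $H_{\bar f}$ differ by a commutator. Moyal's expansion bounds it by the gradient of $f$, whatever the window is.
\item The gradient is recovered from $H_f$ by division at the origin. The quotient is smooth if there is no analytic direction, and it is a Mikhlin multiplier in general.
\end{enumerate}
The splitting of the symbol is modelled on the one in \cite{BC}. The idea of passing from some derivatives of $f$ to all of them by a singular integral comes from \cite{HV1}. We treat only bounded symbols and $p\geq1$, and our constants depend on the windows.

\subsection{Notations and conventions}
Inner products are linear in the first argument, and $(\eta\otimes\xi)\psi=\inner{\psi}{\xi}\eta$. An unlabelled norm is the $L^2$-norm of a vector or the operator norm of an operator. We write $M_f$ for multiplication by $f$, and $B_R$ for the closed ball of radius $R$ about the origin of $\Rdd$. The Hermite functions are $\varphi_m$, $m\in\N^d$, so that $\varphi_0$ is the normalized Gaussian, and $S_0=\varphi_0\otimes\varphi_0$. Unless indicated, constants do not depend on the symbol $f$ or on the index $n$ of Section \ref{sec:kyfan}.

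\section{Preliminaries}

\subsection{Concepts from time-frequency analysis}
The facts in this subsection are found in \cite{Folland,Groch}. For $z=(x,\omega)$ put $\pi(z)\psi(t)=e^{2\pi i\omega\cdot t}\psi(t-x)$ and $V_\xi\psi(z)=\inner{\psi}{\pi(z)\xi}$. The map $\xi\mapsto V_\xi$ is antilinear, and
\begin{equation}\label{eq:moyal}
V_\eta^*V_\xi=\inner{\eta}{\xi}I,\qquad \sum_m V_{\varphi_m}V_{\varphi_m}^*=I\quad\text{strongly}.
\end{equation}
We also use $\rho(z)=e^{-\pi ix\cdot\omega}\pi(z)=e^{2\pi iZ_z}$. With $\sigma((x,\omega),(x',\omega'))=\omega\cdot x'-\omega'\cdot x$ we have
\begin{equation}\label{eq:ccr}
\rho(z)^*=\rho(-z),\qquad \rho(z)\rho(w)=e^{2\pi i\sigma(z,w)}\rho(w)\rho(z).
\end{equation}
It follows that if $f(z)=\int e^{-2\pi i\sigma(z,w)}\,d\nu(w)$ for a finite measure $\nu$, then
\begin{equation}\label{eq:waves}
M_fV_\xi=\int V_{\rho(w)\xi}\,\rho(w)\,d\nu(w).
\end{equation}
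The \emph{twisted translation} by $w=(x',\omega')$ is the unitary operator
\[
U_wF(x,\omega)=e^{-2\pi ix'\cdot(\omega-\omega')}F(x-x',\omega-\omega').
\]
It satisfies $U_wV_\xi=V_\xi\pi(w)$ and $U_wM_fU_w^*=M_{f(\cdot-w)}$.

\subsection{Convolutions of operators and functions}
We follow \cite{Werner} and \cite[Section 2.2]{LS}. Let $\alpha_z(X)=\pi(z)X\pi(z)^*$ and $f\star X=\int f(z)\alpha_z(X)\,dz$. For $S,T\in\SC^1$ let $S\star T(z)=\operatorname{tr}(S\alpha_z(\check T))$, where $\check T$ is $T$ conjugated by the parity operator. These convolutions are associative together with ordinary convolution, also when one factor is only bounded. For $f\in L^\infty(\Rdd)$ we have
\[
f\star(\eta\otimes\xi)=V_\eta^*M_fV_\xi ,
\]
which is a localization operator. We need two cases of Young's inequality, for $1\le p\le\infty$ and with $\SC^\infty$ the bounded operators:
\begin{equation}\label{eq:young}
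\|f\star S_0\|_{\SC^p}\le\|f\|_{L^p},\qquad \|X\star S_0\|_{L^p}\le\|X\|_{\SC^p}.
\end{equation}

A hat denotes the symplectic Fourier transform of a function or the Fourier--Wigner transform of an operator:
\[
\hat f(z)=\int f(w)e^{-2\pi i\sigma(z,w)}\,dw,\qquad \hat T(z)=\operatorname{tr}(\rho(-z)T).
\]
Both transforms are injective and turn all the convolutions into products. We have $\widehat{\eta\otimes\xi}(z)=\inner{\eta}{\rho(z)\xi}$ and $\hat S_0(z)=e^{-\pi|z|^2/2}$.

We write $m(D)$ for the Fourier multiplier $\hat f\mapsto m\hat f$. The operators $D_j$ with symbols $z_j$, $1\le j\le 2d$, are the partial derivatives, up to their order and factors $\pm(2\pi i)^{-1}$. Fix $\chi\in\Sch(\Rdd)$ such that $\hat\chi$ is real, even, equal to $1$ on $B_1$ and supported in $B_2$. Put $\chi_R=R^{2d}\chi(R\,\cdot)$. Then $\chi_R$ is real, $\hat\chi_R=\hat\chi(\cdot/R)$ and $\|D_j\chi_R\|_{L^1}=R\|D_j\chi\|_{L^1}$.

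\subsection{Ky Fan norms}\label{sec:kyfan}
For a bounded operator $X$ let $s_k(X)$ be its distance to the operators of rank less than $k$. For $n\geq1$, which we suppress in the notation, put
\[
\kf{X}=\sum_{k=1}^ns_k(X)=\sup\Big|\sum_{k=1}^n\inner{X\psi_k}{\psi_k'}\Big|,
\]
where the supremum is over pairs of orthonormal systems, see \cite[Chapter II]{GK}. This norm is \emph{finite for every bounded operator}, which will allow us to absorb error terms.

We have $\kf{X^*}=\kf{X}$ and $\kf{AXB}\le\|A\|\kf{X}\|B\|$. If $\|X\psi\|\le\|Y\psi\|$ for all $\psi$, then $\kf X\le\kf Y$. The triangle inequality holds for weakly convergent sums and integrals, so $\kf{k\star X}\le\|k\|_{L^1}\kf X$. Finally, suppose that $\kf X\le\sum_{i=1}^N\kf{Y_i}$ for every $n$. Then
\begin{equation}\label{eq:dominance}
X\text{ is compact if all }Y_i\text{ are,}\qquad
\|X\|_{\SC^p}\le\sum_i\|Y_i\|_{\SC^p}\quad(1\le p<\infty).
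\end{equation}
The first claim follows on dividing by $n$ and letting $n\to\infty$. The second is the Hardy--Littlewood--P\'olya inequality.

\section{Hankel operators on Gabor spaces}

From now on $\E$ is a window space with orthonormal basis $e_1,\dots,e_r$, and $q$ is the orthogonal projection onto $\E^\perp$. We write $H_f=H_f^\E$.

\subsection{Basic properties}
By \eqref{eq:moyal}, $\PP=\sum_aV_{e_a}V_{e_a}^*$ and $(I-\PP)V_\xi=V_{q\xi}$. Therefore
\begin{equation}\label{eq:test}
\kf{f\star(\eta\otimes\xi)}=\kf{V_\eta^*H_fV_\xi}\le\|\eta\|\|\xi\|\,\kf{H_f}\qquad\text{for }\xi\in\E,\ \eta\perp\E.
\end{equation}
Since $\PP$ commutes with the twisted translations, $H_{k*f}=\int k(w)U_wH_fU_w^*\,dw$, and
\begin{equation}\label{eq:conv}
\kf{H_{k*f}}\le\|k\|_{L^1}\kf{H_f}.
\end{equation}
For a unit vector $\xi$ put $H_f^\xi=(I-V_\xi V_\xi^*)M_fV_\xi$. It has the same singular values as $H_f^{\C\xi}$. Since $H_f=\sum_a(I-\PP)H_f^{e_a}V_{e_a}^*$, we have
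\begin{equation}\label{eq:sum}
\kf{H_f}\le\sum_{a=1}^r\kf{H_f^{e_a}}.
\end{equation}

If $\E\subset\Sch(\Rd)$ and $\xi\in\E$, then \eqref{eq:moyal} gives the strongly convergent expansion
\begin{equation}\label{eq:hermite}
H_fV_\xi=\sum_mV_{\varphi_m}(f\star T_m),\qquad T_m=q\varphi_m\otimes\xi .
\end{equation}
Here $\hat T_m(z)=\inner{\varphi_m}{q\rho(z)\xi}$ vanishes at $z=0$. The map $z\mapsto q\rho(z)\xi$ is smooth with values in $\Sch(\Rd)$, so its Hermite coefficients decay rapidly. Hence
\begin{equation}\label{eq:rapid}
\sum_m\|\hat T_m\|_{C^{2d+2}(B_R)}<\infty\qquad\text{for every }R>0 .
\end{equation}

\begin{rem}\label{rem:all}
The map $\psi\otimes\bar\xi\mapsto V_\xi\psi$ identifies the Hilbert space tensor product $L^2\otimes\overline{L^2}$ with $L^2(\Rdd)$, and $\pi(w)\otimes I$ with $U_w$. As $\pi$ is irreducible, every closed invariant subspace is $\bigoplus_aV_{e_a}(L^2)$ for a finite or infinite orthonormal system $(e_a)$. Point evaluations are bounded if the system is finite. Otherwise they are not, since $\sum_{a\le N}V_{e_a}e_a$ has norm $\sqrt N$ and takes the value $N$ at the origin.
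\end{rem}

\subsection{Analytic directions}

\begin{lem}\label{lem:direction}
Let $c=u+iv$, with $u,v\in\Rdd$, be an analytic direction of $\E$. Then $\sigma(u,v)\ne0$. There is a metaplectic operator $\mu$ such that every element of $\mu\E$ is a finite sum of functions $t_1^ke^{-\pi t_1^2+\lambda t_1}\psi(t_2,\dots,t_d)$ with $\psi\in L^2$. For $\xi\in\E$ and $w$ in the real span of $u$ and $v$, we have $Z_w\xi\in L^2$ and
\[
\|\rho(w)\xi-\xi-2\pi iZ_w\xi\|\le C|w|^2\|\xi\| .
\]
\end{lem}

\begin{proof}
Every symplectic matrix $A$ has a metaplectic operator $\mu$ with $\mu Z_c\mu^{-1}=Z_{Ac}$. If $\sigma(u,v)=0$, choose $A$ mapping $u$ and $v$ into $\{0\}\times\Rd$. Then $Z_{Ac}$ is multiplication by a non-zero linear function. It has no eigenfunction in $L^2$, so it cannot preserve the finite-dimensional space $\mu\E$.

Thus $\sigma(u,v)\neq0$, and we can choose $A$ so that $Z_{Au}$ and $Z_{Av}$ are multiples of $t_1$ and $\partial_1$, and $Z_{Ac}$ is a multiple of $\partial_1\pm2\pi t_1$. The space $\mu\E$ is spanned by solutions of equations $(\partial_1\pm2\pi t_1-\lambda)^r\xi=0$. These are of the form $e^{\mp\pi t_1^2+\lambda t_1}\sum_{k<r}t_1^k\psi_k(t_2,\dots,t_d)$. Square integrability forces the upper sign and $\psi_k\in L^2$. In particular $\|Z_w^2\xi\|\le C|w|^2\|\xi\|$, and Taylor's formula gives the last claim.
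\end{proof}

The next lemma replaces the Wiener condition. Let $\mathscr M$ be the set of functions
\[
m=\widehat{\eta\otimes\xi},\qquad \xi\in\E,\quad \eta\in\Sch(\Rd)\cap\E^\perp .
\]
They are smooth because $\eta$ is a Schwartz function, and they vanish at the origin. We regard their differentials at the origin as complex linear forms on $\C^{2d}$, and let $\V$ be the span of these forms. We write $\overline{\V}$ for the space obtained by conjugating coefficients.

\begin{lem}\label{lem:zeros}\leavevmode
\begin{enumerate}
\item $\V=(\C^{2d})^*$ if and only if $\E$ has no analytic direction.
\item We always have $\V+\overline\V=(\C^{2d})^*$.
\item For every $R>0$ there are $m_1,\dots,m_N\in\mathscr M$ and $\delta>0$ such that $\sum_l|m_l(z)|^2\geq\delta|z|^2$ on $B_R$.
\end{enumerate}
\end{lem}

\begin{proof}
A tempered distribution that annihilates $\Sch(\Rd)\cap\E^\perp$ belongs to $\E$, because $\E$ is finite-dimensional. The differential of $\widehat{\eta\otimes\xi}$ at the origin, evaluated at $c$, is $-2\pi i\inner{\eta}{Z_{\bar c}\xi}$. Hence the annihilator of $\V$ is $\{c:Z_{\bar c}\E\subset\E\}$, which proves (1).

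By Lemma \ref{lem:direction} this annihilator contains no non-zero real vector. The annihilator of $\V+\overline\V$ is contained in it and is spanned by real vectors, which proves (2).

Since $\V$ annihilates no non-zero real vector, functions whose differentials span $\V$ give (3) near the origin. By compactness it remains to see that no $z\neq0$ is a common zero of $\mathscr M$. At a common zero we have $\rho(z)\E\subset\E$, so $\rho(z)$ has an eigenvector. This is impossible for $z\ne0$, as $\rho(z)^k=\rho(kz)\to0$ weakly.
\end{proof}

\subsection{The gradient of a symbol}
We measure the gradient of the low frequency part of $f$ by
\[
G_{j,R}f=(D_j\chi_R*f)\star S_0,\qquad \Gamma_R(f)=\sum_{j=1}^{2d}\kf{G_{j,R}f}.
\]
Taking adjoints shows that $\Gamma_R(\bar f)=\Gamma_R(f)$.

\begin{lem}\label{lem:grad}
Let $k\in\Sch(\Rdd)$ with $\operatorname{supp}\hat k\subset B_R$, and let $T\in\SC^1$.
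\begin{enumerate}
\item $\kf{(D_jk*f)\star T}\le C_{k,T}\,\Gamma_R(f)$.
\item If $\hat T$ is smooth and $\hat T(0)=0$, then
\[
\kf{(k*f)\star T}\le C_{k,R}\|\hat T\|_{C^{2d+2}(B_R)}\Gamma_R(f).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (1), define $b\in\Sch(\Rdd)$ by $\hat b=\hat k/\hat S_0^2$, and put $u=b*(T\star S_0)\in L^1$. Comparing Fourier--Wigner transforms gives $D_jk\star T=u\star(D_j\chi_R\star S_0)$. Hence $(D_jk*f)\star T=u\star G_{j,R}f$.

For (2), write $\hat T=\sum_jz_jt_j$ with $t_j(z)=\int_0^1(\partial_j\hat T)(sz)\,ds$, and let $\hat k_j=\hat k\,t_j/\hat S_0$. In the same way $(k*f)\star T=\sum_jk_j\star G_{j,R}f$. Moreover $\|k_j\|_{L^1}\le C_R\|\hat k_j\|_{C^{2d+1}}$.
\end{proof}

\section{A Tauberian theorem for Hankel operators}

We split the symbol as
\[
f=g+h,\qquad g=\chi_R*f,
\]
where $R$ is fixed by the next lemma. By \eqref{eq:conv}, both $\kf{H_g}$ and $\kf{H_h}$ are at most $C\kf{H_f}$.

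\subsection{High frequencies}

\begin{lem}\label{lem:high}
There is $R>0$, depending only on $e_1,\dots,e_r$, such that
\[
\max_a\kf{M_hV_{e_a}}\le4r\,\kf{H_h}.
\]
\end{lem}

\begin{proof}
Consider the finite numbers
\[
A=\max_a\kf{M_hV_{e_a}},\qquad B=\max_{a,b}\kf{h\star(e_b\otimes e_a)} .
\]
Since $M_hV_{e_a}=H_hV_{e_a}+\sum_bV_{e_b}\,(h\star(e_b\otimes e_a))$, we have
\begin{equation}\label{eq:AB}
A\le\kf{H_h}+rB .
\end{equation}
Let $\epsilon=1/(4r)$. Choose a continuous, compactly supported probability density $u$ on $\Rdd$, so concentrated near the origin that the vectors $\tilde e_a=\int u(y)\pi(y)e_a\,dy$ satisfy $\|e_a-\tilde e_a\|\le\epsilon$.

We first replace $e_a$ by $\tilde e_a$. Passing to the adjoint and using $|\bar h|=|h|$, we get
\begin{equation}\label{eq:swap}
\kf{h\star(e_b\otimes(e_a-\tilde e_a))}=\kf{V^*_{e_a-\tilde e_a}M_{\bar h}V_{e_b}}\le\epsilon A .
\end{equation}
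Next, $e_b\otimes\tilde e_a=\int u(y)\,\alpha_y(\pi(y)^*e_b\otimes e_a)\,dy$. Decompose
\[
\pi(y)^*e_b=\sum_{c=1}^rV_{e_c}e_b(y)\,e_c+\eta_y,\qquad \eta_y\perp\E,\quad\|\eta_y\|\le1 .
\]
With $k_{bc}=u\cdot V_{e_c}e_b\in L^1(\Rdd)$, this gives
\[
h\star(e_b\otimes\tilde e_a)=\sum_c(k_{bc}*h)\star(e_c\otimes e_a)+\int u(y)\,\alpha_y\big(h\star(\eta_y\otimes e_a)\big)\,dy .
\]
By \eqref{eq:test} the integral has Ky Fan norm at most $\kf{H_h}$.

Now choose $R$ so large that $\|k_{bc}-\chi_{R/2}*k_{bc}\|_{L^1}\le\epsilon$ for all $b,c$. Since $\chi_{R/2}*\chi_R=\chi_{R/2}$, we have $\chi_{R/2}*h=0$. Hence $k_{bc}*h=(k_{bc}-\chi_{R/2}*k_{bc})*h$, and each term of the sum has Ky Fan norm at most $\epsilon B$. Together with \eqref{eq:swap} this yields
\[
B\le\epsilon A+r\epsilon B+\kf{H_h}.
\]
Thus $rB\le\frac13A+\frac43r\kf{H_h}$, and \eqref{eq:AB} gives $A\le(\frac32+2r)\kf{H_h}$.
\end{proof}

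\subsection{Low frequencies}
We first treat one window. Its own regularity plays no role, because the error is a commutator of two band-limited operators.

\begin{lem}\label{lem:low}
For every unit vector $\xi\in L^2(\Rd)$,
\[
\kf{H_{\bar g}^\xi}\le\kf{H_g^\xi}+C\,\Gamma_{2R}(f).
\]
\end{lem}

\begin{proof}
For a multi-index $\beta\in\N^{2d}$ let $X_\beta=(D^\beta g)\star(\xi\otimes\xi)$, and put $X=X_0$. Pythagoras' theorem gives
\begin{align*}
\|H_g^\xi\psi\|^2&=\|gV_\xi\psi\|^2-\|X\psi\|^2,\\
\|H_{\bar g}^\xi\psi\|^2&=\|gV_\xi\psi\|^2-\|X^*\psi\|^2 .
\end{align*}
We claim that, with $c_\beta=(2\pi)^{|\beta|}/\beta!$,
\begin{equation}\label{eq:commutator}
\|X\psi\|^2-\|X^*\psi\|^2\le\sum_{\beta\ne0}c_\beta\|X_\beta\psi\|^2 .
\end{equation}

Suppose first that $f\in\Sch(\Rdd)$. By \eqref{eq:waves}, $X_\beta=\int z^\beta F(z)\rho(z)\,dz$, where $F=\hat g\cdot\widehat{\xi\otimes\xi}$ is continuous and compactly supported. By \eqref{eq:ccr},
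\[
X^*X-XX^*=\iint\big(1-e^{2\pi i\sigma(z,w)}\big)\overline{F(z)}F(w)\,\rho(z)^*\rho(w)\,dz\,dw .
\]
Expanding the exponential gives Moyal's series
\[
X^*X-XX^*=\sum_{\beta\ne0}\theta_\beta c_\beta X_\beta^*X_{\beta'} ,
\]
where $|\theta_\beta|=1$ and $\beta'$ is $\beta$ with its two halves interchanged. Since $c_{\beta'}=c_\beta$, the Cauchy--Schwarz inequality gives \eqref{eq:commutator}.

For general $f$, put $K=\max_j\|D_j\chi_{2R}\|_{L^1}$. We have $D_jD^\beta g=D_j\chi_{2R}*D^\beta g$, so $\|X_\beta\|\le CK^{|\beta|}\|f\|_{L^\infty}$. Approximate $f$ boundedly and almost everywhere by Schwartz functions. Then every $D^\beta g$ converges boundedly and pointwise, so $X_\beta$ and $X^*$ converge strongly. Now \eqref{eq:commutator} follows by dominated convergence.

We conclude that $\|H^\xi_{\bar g}\psi\|\le\|Y\psi\|$, where $Y$ is the column operator with entries $H_g^\xi$ and $c_\beta^{1/2}X_\beta$, $\beta\ne0$. Hence
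\[
\kf{H_{\bar g}^\xi}\le\kf{H_g^\xi}+\sum_{\beta\ne0}c_\beta^{1/2}\kf{X_\beta}.
\]
Lemma \ref{lem:grad}(1) gives $\kf{X_\beta}\le C\Gamma_{2R}(f)$ for $|\beta|=1$. The convolution identity above then gives $\kf{X_\beta}\le CK^{|\beta|-1}\Gamma_{2R}(f)$ for all $\beta\ne0$. The series $\sum c_\beta^{1/2}K^{|\beta|}$ converges, which finishes the proof.
\end{proof}

We can now combine the two frequency ranges.

\begin{prop}\label{prop:key}
Let $\xi$ be a unit vector in $\E$ or in $\Sch(\Rd)$. There are $R,C>0$ such that, for all $f\in L^\infty(\Rdd)$ and all $n$,
\[
\kf{H_f^\xi}+\kf{H_{\bar f}^\xi}\le C\big(\kf{H_f}+\Gamma_{2R}(f)\big).
\]
\end{prop}

\begin{proof}
Write $\Gamma=\Gamma_{2R}(f)$, with $R$ from Lemma \ref{lem:high}. Since $\kf{H_h^\xi}$ and $\kf{H_{\bar h}^\xi}$ are at most $\kf{M_hV_\xi}$, it suffices to bound $\kf{M_hV_\xi}$, $\kf{H_g^\xi}$ and $\kf{H_{\bar g}^\xi}$.

\emph{The case $\xi\in\E$.} We may assume that $\xi=e_1$, so the first quantity is bounded by Lemma \ref{lem:high}. Put
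\[
\tau=\max_{a\ne b}\kf{g\star(e_b\otimes e_a)},
\]
with $\tau=0$ if $r=1$. We have $H_g^{e_b}=H_gV_{e_b}+\sum_{c\ne b}V_{e_c}\,(g\star(e_c\otimes e_b))$. This and Lemma \ref{lem:low} give
\begin{equation}\label{eq:tau}
\kf{H_g^{e_b}}\le\kf{H_g}+r\tau,\qquad \kf{H_{\bar g}^{e_b}}\le\kf{H_g}+r\tau+C\Gamma .
\end{equation}
To estimate $\tau$, choose $\tilde e_a\in\Sch(\Rd)$ with $e_a-\tilde e_a\perp\E$ and $\|e_a-\tilde e_a\|\le1/(2r)$. This is possible because a dense subspace meets every closed affine subspace of finite codimension in a dense subset.

For $a\ne b$, the Fourier--Wigner transform of $e_b\otimes\tilde e_a$ is smooth and vanishes at the origin. So $\kf{g\star(e_b\otimes\tilde e_a)}\le C\Gamma$ by Lemma \ref{lem:grad}(2). As $e_a-\tilde e_a\perp e_b$, taking adjoints gives
\[
\kf{g\star(e_b\otimes(e_a-\tilde e_a))}=\kf{V^*_{e_a-\tilde e_a}H_{\bar g}^{e_b}}\le\frac1{2r}\big(\kf{H_g}+r\tau+C\Gamma\big).
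\]
Since $\tau$ is finite, it follows that $\tau\le C(\kf{H_g}+\Gamma)$. Now \eqref{eq:tau} gives the two remaining bounds.

\emph{The case $\xi\in\Sch(\Rd)$.} Choose $\gamma\in\Sch(\Rd)$ with $\inner{e_1}{\gamma}=1$. Then $V_\gamma\xi\in L^1$ and $\xi=\int V_\gamma\xi(y)\,\pi(y)e_1\,dy$. The operators $M_hV_{\pi(y)e_1}$ all have the same singular values, because
\[
(M_hV_{\pi(y)e_1})^*M_hV_{\pi(y)e_1}=\alpha_y\big(|h|^2\star(e_1\otimes e_1)\big).
\]
Hence $\kf{M_hV_\xi}\le\|V_\gamma\xi\|_{L^1}\kf{M_hV_{e_1}}$, and Lemma \ref{lem:high} applies. Finally, apply \eqref{eq:hermite} and \eqref{eq:rapid} to the window space $\C\xi$, and estimate each term by Lemma \ref{lem:grad}(2). This gives $\kf{H_g^\xi}\le C\Gamma$. The same bound holds for $\bar g=\chi_R*\bar f$.
\end{proof}

\subsection{Recovering the gradient}

\begin{prop}\label{prop:recover}
Let $R>0$ and $f\in L^\infty(\Rdd)$.
\begin{enumerate}
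\item If $H_f$ is compact, then every $G_{j,R}f$ is compact.
\item If $\E$ has no analytic direction, then $\Gamma_R(f)\le C\kf{H_f}$.
\item For every $\E$ we have $\Gamma_R(f)\le C(\kf{H_f}+\kf{H_{\bar f}})$.
\item For every $\E$ and $1<p<\infty$ we have $\|G_{j,R}f\|_{\SC^p}\le C\|H_f\|_{\SC^p}$.
\end{enumerate}
\end{prop}

\begin{proof}
Call $k\in\Sch(\Rdd)$ \emph{divisible} if $\hat k$ is a finite sum $\sum_la_lm_l$ with $a_l\in C_c^\infty(\Rdd)$ and $m_l=\widehat{\eta_l\otimes\xi_l}\in\mathscr M$. If $\hat b_l=a_l\hat S_0$, then
\[
(k*f)\star S_0=\sum_lb_l\star\big(f\star(\eta_l\otimes\xi_l)\big).
\]
So \eqref{eq:test} gives
\begin{equation}\label{eq:divisible}
\kf{(k*f)\star S_0}\le C_k\kf{H_f}\qquad\text{for divisible }k.
\end{equation}
By Lemma \ref{lem:zeros}(3), choose $m_1,\dots,m_N\in\mathscr M$ with $W=\sum_l|m_l|^2\geq\delta|z|^2$ on $B_{3R}$. For $0<s<R$ the function $k=D_j(\chi_R-\chi_s)$ is divisible, with $a_l=\hat k\,\overline{m_l}/W$, because $\hat k$ vanishes near the origin.

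(1) By \eqref{eq:divisible} and \eqref{eq:dominance}, $G_{j,R}f-G_{j,s}f$ is compact. Moreover $\|G_{j,s}f\|\le Cs\|f\|_{L^\infty}$. Let $s\to0$.

(2) By Lemma \ref{lem:zeros}(1) there are $2d$ functions in $\mathscr M$ with linearly independent differentials at the origin. As a vector they equal $A(z)z$, where the matrix $A(z)$ is smooth and is invertible near the origin. Multiplying by $A(z)^{-1}$ shows that $D_j\chi_s$ is divisible for small $s$. Hence $D_j\chi_R$ is divisible.

(3) Enlarge $\mathscr M$ by the functions $\widehat{\xi\otimes\eta}(z)=\overline{\widehat{\eta\otimes\xi}(-z)}$. The corresponding operators $f\star(\xi\otimes\eta)=(\bar f\star(\eta\otimes\xi))^*$ are controlled by $H_{\bar f}$. The differentials now span $\V+\overline\V=(\C^{2d})^*$, and the proof of (2) applies.

(4) Assume that $H_f\in\SC^p$. Put $\kappa_l=(\eta_l\otimes\xi_l)\star S_0\in L^1$ and
\[
u_l=f*\kappa_l=\big(f\star(\eta_l\otimes\xi_l)\big)\star S_0 .
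\]
By \eqref{eq:test} and \eqref{eq:young}, $\|u_l\|_{L^p}\le C\|H_f\|_{\SC^p}$. Consider the compactly supported multipliers
\[
\mu_l(z)=\frac{z_j\,\hat\chi_R(z)\,\overline{m_l(z)}}{W(z)\,\hat S_0(z)},\qquad z\ne0 .
\]
Since the $m_l$ are smooth, $m_l(0)=0$ and $W\geq\delta|z|^2$, we have $|\partial^\beta\mu_l(z)|\le C_\beta|z|^{-|\beta|}$ for all $\beta$. By Mikhlin's theorem \cite{Grafakos}, such multipliers are bounded on $L^p$. Thus $v=\sum_l\mu_l(D)u_l$ satisfies $\|v\|_{L^p}\le C\|H_f\|_{\SC^p}$.

We claim that $v=D_j\chi_R*f$. Since $\sum_l\mu_l\hat\kappa_l=z_j\hat\chi_R$ for $z\ne0$, the difference $w=v-D_j\chi_R*f$ satisfies $\theta*w=0$ whenever $\hat\theta\in C_c^\infty(\Rdd\setminus\{0\})$. So $\hat w$ is supported at the origin, and $w=\chi_s*w$ for every $s>0$. With $p'$ the conjugate exponent,
\[
\|\chi_s*w\|_{L^\infty}\le\|\chi_s\|_{L^{p'}}\|v\|_{L^p}+\|D_j\chi_s\|_{L^1}\|\chi_R*f\|_{L^\infty}\longrightarrow0\qquad(s\to0).
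\]
Hence $w=0$. Now $G_{j,R}f=v\star S_0$, and \eqref{eq:young} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $H_f$ is compact. By Propositions \ref{prop:key} and \ref{prop:recover}(1) and by \eqref{eq:dominance}, the operators $H_f^\xi$ and $H_{\bar f}^\xi$ are compact for all unit vectors $\xi\in\Sch(\Rd)$. They depend continuously on $\xi\in L^2(\Rd)$ in the operator norm, so they are compact for all unit vectors. Part (1) follows from \eqref{eq:sum} applied to $\E'$.

For part (2), apply Proposition \ref{prop:key} to each vector of an orthonormal basis of $\E'$. Then use \eqref{eq:sum}, \eqref{eq:dominance} and Proposition \ref{prop:recover}(4).
\end{proof}

\section{Analytic directions and the endpoints}

We now prove Theorem \ref{thm:end}. The implication (i)$\implies$(ii) follows from Proposition \ref{prop:key}, Proposition \ref{prop:recover}(2) and \eqref{eq:sum}. Taking $n=1$ in (ii) gives (iii), and letting $n\to\infty$ gives (iv). It remains to show that an analytic direction rules out (iii), and rules out (iv) for Schwartz windows. In both cases we test on slowly varying symbols, on which the Hankel operator acts like a Cauchy--Riemann operator.

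\subsection{The operator norm}

\begin{proof}[Proof that (iii) implies (i)]
Suppose that $c=u+iv$ is an analytic direction, and let $\xi\in\E$. From $qZ_c\xi=0$ we get $qZ_v\xi=iqZ_u\xi$. Put $\eta_\xi=qZ_u\xi$. Since the real vector $u\ne0$ is not an analytic direction, $\eta_{e_a}\ne0$ for some $a$. By Lemma \ref{lem:direction},
\begin{equation}\label{eq:taylor}
q\rho(su+tv)\xi=2\pi i(s+it)\,\eta_\xi+O(s^2+t^2).
\end{equation}

Let $\phi\in C_c^\infty(\C)$, with variable $\zeta=\zeta_1+i\zeta_2$, and put
\[
\phi_\epsilon(z)=\phi\big(\epsilon\sigma(z,u)+i\epsilon\sigma(z,v)\big).
\]
Write $\phi(\zeta)=\iint\Phi(s,t)e^{-2\pi i(s\zeta_1+t\zeta_2)}\,ds\,dt$ and $w=su+tv$. By \eqref{eq:waves}, \eqref{eq:taylor} and antilinearity,
\begin{align*}
H_{\phi_\epsilon}V_\xi&=\iint\Phi(s,t)\,V_{q\rho(\epsilon w)\xi}\,\rho(\epsilon w)\,ds\,dt\\
&=\epsilon V_{\eta_\xi}\iint(-2\pi i)(s-it)\Phi(s,t)\,\rho(\epsilon w)\,ds\,dt+O(\epsilon^2)\\
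&=2\epsilon V_{\eta_\xi}\big((\partial_\zeta\phi)_\epsilon\star S_0\big)+O(\epsilon^2)
\end{align*}
in the operator norm. In the last line we used \eqref{eq:waves} again, together with $\hat S_0(\epsilon w)=1+O(\epsilon^2|w|^2)$.

By \eqref{eq:young}, the norm of $(\partial_\zeta\phi)_\epsilon\star S_0$ lies between $\|(\partial_\zeta\phi)_\epsilon*e^{-\pi|\cdot|^2}\|_{L^\infty}$ and $\|\partial_\zeta\phi\|_{L^\infty}$. It therefore tends to $\|\partial_\zeta\phi\|_{L^\infty}$, and
\[
\lim_{\epsilon\to0}\epsilon^{-1}\|H_{\phi_\epsilon}V_\xi\|=2\|\eta_\xi\|\,\|\partial_\zeta\phi\|_{L^\infty}.
\]
Apply this to $\phi$ and $\bar\phi$, with $\xi=e_1,\dots,e_r$. Then (iii) gives $\|\partial_{\bar\zeta}\phi\|_{L^\infty}\le C\|\partial_\zeta\phi\|_{L^\infty}$ for all $\phi\in C_c^\infty(\C)$.

This is false. Let $\theta$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and take $\phi(\zeta)=\bar\zeta\,\theta(N^{-1}\log|\zeta|)$. Then $\partial_{\bar\zeta}\phi(0)=1$, whereas $\|\partial_\zeta\phi\|_{L^\infty}=O(1/N)$ as $N\to\infty$.
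\end{proof}

\subsection{The trace class}
The last step of the next proof is a version of Xia's example \cite{Xia}.

\begin{proof}[Proof that (iv) implies (i) when $\E\subset\Sch(\Rd)$]
Choose a basis $\lambda_1,\dots,\lambda_J$ of $\V$ consisting of differentials of functions in $\mathscr M$, and put $\mathcal N(f)=\sum_i\|\lambda_i(D)f\|_{L^1}$. Let $\hat f\in C_c^\infty(\Rdd)$ and $f_\epsilon=f(\epsilon\,\cdot)$. We first show that
\begin{equation}\label{eq:asympt}
C^{-1}\mathcal N(f)\le\liminf_{\epsilon\to0}\epsilon^{2d-1}\|H_{f_\epsilon}\|_{\SC^1}\le\limsup_{\epsilon\to0}\epsilon^{2d-1}\|H_{f_\epsilon}\|_{\SC^1}\le C\mathcal N(f).
\end{equation}

Let $T\in\SC^1$ be such that $\hat T$ is smooth and vanishes at the origin, with differential $\lambda$ there. By \eqref{eq:young},
\[
\|(\hat T\hat S_0)(D)f_\epsilon\|_{L^1}\le\|f_\epsilon\star T\|_{\SC^1}\le\|(\hat T/\hat S_0)(D)f_\epsilon\|_{L^1}.
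\]
Both multipliers $m$ here have differential $\lambda$, and $\|m(D)f_\epsilon\|_{L^1}=\epsilon^{-2d}\|m(\epsilon D)f\|_{L^1}$. Taylor's formula, applied in $C^{2d+1}$ on the support of $\hat f$, gives for small $\epsilon$
\[
\Big|\epsilon^{2d-1}\|f_\epsilon\star T\|_{\SC^1}-\|\lambda(D)f\|_{L^1}\Big|\le C_f\,\epsilon\,\|\hat T\|_{C^{2d+2}(B_1)} .
\]
The lower bound in \eqref{eq:asympt} now follows from \eqref{eq:test}. The upper bound follows from \eqref{eq:hermite} and \eqref{eq:rapid}, since the differentials of the $\hat T_m$ lie in $\V$.

Assume (iv). The symbols with $H_f\in\SC^1$ form a Banach space with norm $\|f\|_{L^\infty}+\|H_f\|_{\SC^1}$. The closed graph theorem therefore gives
\[
\|H_{\bar f}\|_{\SC^1}\le C(\|f\|_{L^\infty}+\|H_f\|_{\SC^1}).
\]
Inserting $f_\epsilon$ and using \eqref{eq:asympt}, we get $\mathcal N(\bar f)\le C\mathcal N(f)$. As $\V+\overline\V=(\C^{2d})^*$, this implies
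\begin{equation}\label{eq:L1}
\|\nabla f\|_{L^1}\le C\mathcal N(f),
\end{equation}
first for $\hat f\in C_c^\infty$ and then, by density, for all $f\in\Sch(\Rdd)$.

Suppose that $\E$ has an analytic direction. By Lemma \ref{lem:zeros}, $\V$ then lies in a complex hyperplane that differs from its conjugate. So there are real linear coordinates $(\zeta,z')\in\C\times\R^{2d-2}$ in which every $\lambda_i(D)$ is a combination of $\partial_{\bar\zeta}$ and derivatives in $z'$. Apply \eqref{eq:L1} to $\phi(\zeta)b(sz')$, with a fixed bump function $b$, and let $s\to0$. This gives $\|\partial_\zeta\phi\|_{L^1}\le C\|\partial_{\bar\zeta}\phi\|_{L^1}$ for all $\phi\in C_c^\infty(\C)$.

This is again false. Let $\theta\in C_c^\infty(\C)$ be equal to $1$ near the origin, and take $\phi(\zeta)=\zeta^{-1}(\theta(\zeta/N)-\theta(\zeta))$. As $N\to\infty$, the right side stays bounded and the left side grows like $\log N$.
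\end{proof}

\subsection{Consequences for polyanalytic Bargmann--Fock spaces}
The unitary map $\mathcal A$ of \cite[Section 3]{LS} identifies $V_{\varphi_0}(L^2)$ with the Bargmann--Fock space, and $V_{\varphi_m}(L^2)$ with the true polyanalytic space of degree $m$. It intertwines multiplication operators up to a reflection of the symbol. We use the following known result \cite[Theorem 6.2]{HV1}, see also \cite{XZ}: for bounded $f$ and $1\le p<\infty$, both $H_f^{\varphi_0}$ and $H_{\bar f}^{\varphi_0}$ belong to $\SC^p$ if and only if $\MO(f)\in L^p$.

\begin{proof}[Proof of Corollary \ref{cor:MO}]
Let $H_f^\E\in\SC^p$. All $G_{j,R}f$ belong to $\SC^p$, by Proposition \ref{prop:recover}(4) if $p>1$ and by Proposition \ref{prop:recover}(2) if $p=1$. Proposition \ref{prop:key} with $\xi=\varphi_0$ shows that $H_f^{\varphi_0},H_{\bar f}^{\varphi_0}\in\SC^p$. Hence $\MO(f)\in L^p$.

Conversely, let $\MO(f)\in L^p$. Apply Propositions \ref{prop:recover}(3) and \ref{prop:key} to the window space $\C\varphi_0$. They give $H_f^\xi\in\SC^p$ for every unit vector $\xi\in\Sch(\Rd)$. Now use \eqref{eq:sum}.
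\end{proof}

\begin{exmp}
Each $Z_c$ is a linear combination of the creation and annihilation operators, so the analytic directions of Hermite window spaces can be read off.
\begin{enumerate}
\item The $k$-th Landau level corresponds to $\E=\operatorname{span}\{\varphi_m:|m|=k\}$. It has an analytic direction only for $k=0$. On every higher Landau level, therefore,
\[
H_f\in\SC^1\iff H_{\bar f}\in\SC^1\iff\MO(f)\in L^1 .
\]
\item The same holds on the true polyanalytic space, $\E=\C\varphi_m$, exactly when all $m_j\geq1$.
\item The full polyanalytic space corresponds to $\E=\operatorname{span}\{\varphi_m:|m|\le k\}$, which is invariant under the annihilation operators. There the phenomenon holds for $1<p<\infty$ and fails for $p=1$.
\end{enumerate}
For $1<p<\infty$, all these spaces have the same bounded symbols with $H_f\in\SC^p$.
\end{exmp}

\subsection{Counterexamples to stronger versions of Theorem \ref{thm:main}}

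\begin{exmp}\label{ex:rough}
The estimate in Theorem \ref{thm:main}(2) does not extend to all $\E'$. For $f\in\Sch(\Rdd)$ and a unit vector $\xi$, Plancherel's theorem for the Fourier--Wigner transform gives
\[
\|H_f^\xi\|_{\SC^2}^2=\int|\hat f(z)|^2\big(1-|V_\xi\xi(z)|^2\big)\,dz .
\]
Let $d=1$. For the Gaussian the weight is at most $\pi|z|^2$. For the characteristic function of $[0,1]$ it is at least $\min(|x|,1)$. The ratio of the two norms is therefore unbounded on the dilates $f(\epsilon\,\cdot)$ of a non-zero $f$.
\end{exmp}

\begin{exmp}
The reproducing kernel cannot be dispensed with. Let $d=1$, take the infinite-dimensional space $\E=L^2(0,\infty)$, and put $f(z)=e^{-2\pi i\sigma(z,w)}$ with $w=(1,0)$. The translation $\rho(w)$ maps $\E$ into itself, so $H_f=0$ by \eqref{eq:waves}. However, $H_{\bar f}V_\xi=V_{q\rho(-w)\xi}\,\rho(-w)$ is an isometry for every unit vector $\xi$ supported in $[0,1]$. So $H_{\bar f}$ is not compact.
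\end{exmp}

\begin{rem}
For a single window and $p=2$, the formula in Example \ref{ex:rough} shows that $\|H_{\bar f}\|_{\SC^2}=\|H_f\|_{\SC^2}$ for Schwartz symbols. We do not know whether, for other $1<p<\infty$, the constant in $\|H_{\bar f}\|_{\SC^p}\le C\|H_f\|_{\SC^p}$ can be chosen independently of the window and the dimension.
\end{rem}

\end{document}
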